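\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[The ML-degree of the Gaussian cycle]{A short proof of the formula for the maximum likelihood degree of the Gaussian graphical model of a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Dinu and Vodi\v{c}ka that the Gaussian graphical model of the $n$-cycle has maximum likelihood degree $(n-3)\cdot 2^{n-2}+1$. A change of coordinates reduces the problem to counting the roots of one polynomial in one variable.
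\end{abstract}

\maketitle

\section{Introduction}

To fit a statistical model by maximum likelihood, one looks for the critical points of its log-likelihood function. For an algebraic model, these are the solutions of a system of rational equations. The number of complex solutions for general data is called the maximum likelihood degree (ML-degree), see \cite{CHKS, DSS}.

Let $S^2(\CC^n)$ be the space of complex symmetric $n\times n$ matrices. For a graph $\Gamma$ on $\{1,\dots,n\}$, let $L_\Gamma\subset S^2(\CC^n)$ consist of the matrices supported on the diagonal and on the edges of $\Gamma$. The complex {\it Gaussian graphical model} of $\Gamma$ is
\[
\MM_\Gamma:=\{K^{-1} : K\in L_\Gamma,\ \det K\neq 0\}.
\]
Given a sample covariance matrix $S$, the log-likelihood function is $\log\det K-\tr(SK)$. Its derivative in the direction $H\in L_\Gamma$ is $\tr((K^{-1}-S)H)$. Hence $K$ is critical exactly when $\pi(K^{-1})=\pi(S)$, where the projection $\pi:S^2(\CC^n)\to S^2(\CC^n)/L_\Gamma^\perp$ records the entries on the diagonal and on the edges.

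\begin{Definition}
The ML-degree of $\Gamma$ is the number of matrices $\Sigma\in\MM_\Gamma$ with $\pi(\Sigma)=\pi(S)$, for a general $S\in S^2(\CC^n)$.
\end{Definition}

This number is also the degree of the rational map $\PP(\overline{\MM_\Gamma})\dashrightarrow\PP(S^2(\CC^n)/L_\Gamma^\perp)$, which is the definition used in \cite{DV}. Indeed, $\overline{\MM_\Gamma}\setminus\MM_\Gamma$ has dimension less than $\dim L_\Gamma$, so it misses a general fiber of $\pi$. Moreover, $\pi$ is linear, so each point of the projective fiber has exactly one representative with image $\pi(S)$.

The ML-degree is one precisely for chordal graphs \cite{SU, ADMV}. It is also known for the complete bipartite graphs $K_{2,m}$ \cite{Uhler} and, more generally, for graphs that become chordal after adding one edge \cite{Metya}. For the cycle $C_n$, the following formula was conjectured by Drton, Sturmfels and Sullivant \cite[Section 7.4]{DSS}. Am\'endola, Dinu, Micha\l{}ek and Vodi\v{c}ka \cite{ADMV} showed that it is a lower bound, and Dinu and Vodi\v{c}ka proved equality.

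\begin{Theorem}[{\cite[Theorem 1.3]{DV}}]\label{ML}
For every $n\ge 3$, the ML-degree of $C_n$ is
\[
(n-3)\cdot 2^{n-2}+1.
\]
\end{Theorem}

The proof in \cite{DV}, the only earlier one we know of, specializes to $S=\Id$. It rests on the classification of that fiber in \cite{ADMV} and on the cubic equations of the model from \cite{CHM}. It then needs a tangent space computation for each type of point, and an argument that no solution escapes to the base locus.

We keep $S$ general, so that transversality is automatic, and we need none of these ingredients. In suitable coordinates the likelihood equations become
\[
x_i^2-r_i(1+t)x_i+t=0\quad (1\le i\le n),\qquad x_1\cdots x_n=t,
\]
where the $r_i$ are the sample correlations along the edges. For fixed $t$ the first $n$ equations are independent quadratics, so the $x_i$ are easy to eliminate.

The matrices $R(x)$ that provide these coordinates are not new. For real $x_i\in(-1,1)$ they are the correlation matrices of the zero-field Ising model on a cycle, see \cite[Section 3.3]{WM}. Marchetti and Wermuth \cite{MW} related maximum likelihood estimation in that model and in the Gaussian cycle. The same matrices arise by sampling the periodic Ornstein--Uhlenbeck process, see \cite{HL} for equally spaced points. We invert them with the classical factorization of the operator Poisson kernel. We eliminate by taking a product of conjugates, as is done for the cycle polynomial in \cite[Section 4.2]{SU} and \cite[Section 3]{LMT}. Our contribution is to use these coordinates over $\CC$ to count all the critical points.

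From algebraic geometry we use only the basic properties of the degree of a map. Let $f:X\to Y$ be a morphism of smooth irreducible complex varieties of the same dimension. Put $\deg f:=[\CC(X):\CC(Y)]$ if $f$ is dominant, and $\deg f:=0$ otherwise. Degrees multiply under composition, and the following holds.

\begin{Theorem}[{see \cite[Proposition 7.16]{Harris} and \cite[Corollary III.10.7]{Hartshorne}}]\label{generic}
Let $Z\subsetneq X$ be Zariski closed. For general $y\in Y$, the fiber $f^{-1}(y)$ has exactly $\deg f$ points, none of them lies in $Z$, and the differential of $f$ is invertible at each of them.
\end{Theorem}

In Section~\ref{coordinates} we show that the ML-degree of $C_n$ is half the degree of an explicit map $\rho$. In Section~\ref{multiplicities} we find $\deg\rho$ by counting the roots of a polynomial in $t$, and we deduce Theorem~\ref{ML}.

\section{Edge coordinates on the model}\label{coordinates}

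\textbf{Setting:} Fix $n\ge3$ and read indices modulo $n$. Inversion identifies $\MM:=\MM_{C_n}$ with a dense open subset of $L_{C_n}$, so $\MM$ is smooth and irreducible of dimension $2n$. The ML-degree of $C_n$ is the degree of
\[
\pi:\MM\to\CC^{2n},\qquad \Sigma\mapsto(\Sigma_{i,i},\,\Sigma_{i,i+1})_{1\le i\le n}.
\]
For $x\in\CC^n$ write $p=p(x):=x_1\cdots x_n$. On $V:=\{x\in\CC^n : p\neq0,-1\}$ define
\[
\rho:V\to\CC^n,\qquad \rho_i(x):=\frac{x_i+p/x_i}{1+p}.
\]

\begin{Theorem}\label{reduction}
The ML-degree of $C_n$ equals $\frac12\deg\rho$.
\end{Theorem}

Let $U\subset V$ be the dense open set where $p\ne1$ and $x_i\neq\pm1$ for all $i$. For $x\in U$ put $c=c(x):=(1-p)/(1+p)\neq0$, and define a symmetric matrix $R(x)$ by
\begin{equation}\label{eq:R}
R(x)_{i,j}:=\frac{w_{i,j}+p/w_{i,j}}{1+p},\qquad w_{i,j}:=x_ix_{i+1}\cdots x_{j-1}\qquad(1\le i\le j\le n),
\end{equation}
where $w_{i,i}=1$. If the edge $\{i,i+1\}$ has weight $x_i$, then $w_{i,j}$ and $p/w_{i,j}$ are the products of the weights along the two arcs joining $i$ and $j$. In particular, $R(x)_{i,i}=1$ and $R(x)_{i,i+1}=\rho_i(x)$ for all $i$, including $i=n$.

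\begin{Lemma}\label{inverse}
For $x\in U$, the matrix $R(x)$ lies in $\MM$, and its inverse $K$ satisfies
\begin{equation}\label{eq:recover}
\frac1{K_{i,i+1}}=c\,(x_i-x_i^{-1}),\qquad 2R(x)_{i,i+1}-\frac1{K_{i,i+1}}=x_i+x_i^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $N$ be the weighted cyclic shift, with $N_{i,i+1}=x_i$ and all other entries zero. Then $N^n=p\Id$ and $NN^T=\diag(x_1^2,\dots,x_n^2)$. Thus $\Id-N$ has the inverse
\[
B=\frac{\Id+N+\dots+N^{n-1}}{1-p}.
\]
The matrix $(1-p)B$ has ones on the diagonal. For $i<j$, its entries in positions $(i,j)$ and $(j,i)$ are $w_{i,j}$ and $p/w_{i,j}$. Comparing with \eqref{eq:R}, we get
\begin{align*}
c^{-1}R(x)&=B+B^T-\Id\\
&=B\big[(\Id-N^T)+(\Id-N)-(\Id-N)(\Id-N^T)\big]B^T\\
&=B(\Id-NN^T)B^T.
\end{align*}
So $R(x)$ is invertible, and $K=c^{-1}(\Id-N)^T(\Id-NN^T)^{-1}(\Id-N)$ is the matrix of the quadratic form
\[
v\mapsto \frac1c\sum_{i=1}^n\frac{(v_i-x_iv_{i+1})^2}{1-x_i^2}.
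\]
The only mixed terms are multiples of $v_iv_{i+1}$, so $K\in L_{C_n}$. Their coefficients give the first formula in \eqref{eq:recover}. The second follows from the identity
\[
2(x_i+px_i^{-1})-(1-p)(x_i-x_i^{-1})=(1+p)(x_i+x_i^{-1}).\qedhere
\]
\end{proof}

Write $x^{-1}:=(x_1^{-1},\dots,x_n^{-1})$. The involution $x\mapsto x^{-1}$ preserves $U$ and has no fixed point in it.

\begin{Lemma}\label{two-to-one}
For $x,y\in U$, we have $R(y)=R(x)$ if and only if $y=x$ or $y=x^{-1}$.
\end{Lemma}

\begin{proof}
Formula \eqref{eq:R} gives $R(x^{-1})=R(x)$. Conversely, let $R(y)=R(x)$. By \eqref{eq:recover}, for all $i$,
\[
y_i+y_i^{-1}=x_i+x_i^{-1},\qquad c(y)(y_i-y_i^{-1})=c(x)(x_i-x_i^{-1}).
\]
The first equation gives $y_1=x_1^{\pm1}$. Replacing $y$ by $y^{-1}$ if necessary, assume $y_1=x_1$. As $x_1\ne\pm1$, the second equation for $i=1$ gives $c(y)=c(x)$. Cancelling this factor and adding the two equations yields $y_i=x_i$ for all $i$.
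\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $T$ be the group of invertible matrices $D=\diag(d_1,\dots,d_n)$. Rescaling rows and columns preserves the zero pattern of the inverse, so Lemma~\ref{inverse} gives a morphism
\[
\Psi:T\times U\to\MM,\qquad (D,x)\mapsto DR(x)D.
\]
We determine the fiber through $(D,x)$. Comparing diagonals shows that $\Psi(D',y)=\Psi(D,x)$ if and only if $D'=DE$ and $R(y)=ER(x)E$ for some $E=\diag(\varepsilon_1,\dots,\varepsilon_n)$ with $\varepsilon_i=\pm1$. Define $x^E\in U$ by $x^E_i:=\varepsilon_i\varepsilon_{i+1}x_i$. Passing from $x$ to $x^E$ fixes $p$ and multiplies $w_{i,j}$ by $\varepsilon_i\varepsilon_j$, so $ER(x)E=R(x^E)$. By Lemma~\ref{two-to-one}, each $E$ allows exactly two values of $y$. Hence every nonempty fiber of $\Psi$ has $2^{n+1}$ points. Since $T\times U$ and $\MM$ are irreducible of dimension $2n$, the map $\Psi$ is dominant of degree $2^{n+1}$.

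On the other hand, $\pi(\Psi(D,x))=\sigma(D,\rho(x))$, where
\[
\sigma:T\times\CC^n\to\CC^{2n},\qquad (D,r)\mapsto(d_i^2,\,d_id_{i+1}r_i)_{1\le i\le n}
\]
has degree $2^n$. Taking degrees gives $2^{n+1}\deg\pi=2^n\deg\rho$.
\end{proof}

\section{Multiplicities}\label{multiplicities}

We now count the points of $\rho^{-1}(r)$ for a general $r\in\CC^n$. By Theorem~\ref{generic}, and after discarding finitely many hypersurfaces, we may assume the following.
\begin{itemize}
\item[(G1)] The fiber $\rho^{-1}(r)$ has $\deg\rho$ points. At each of them, $d\rho$ is invertible and $x_i^2\neq p(x)$ for all $i$.
\item[(G2)] For all $i$, we have $r_i\neq0$ and $r_i^2\neq r_1\cdots r_n$.
\item[(G3)] For all choices of signs, $\pm r_1\pm\dots\pm r_n\neq n-2$.
\end{itemize}

Let $z_i^+(t)$ and $z_i^-(t)$ be the roots in $z$, in either order, of
\[
Q_i(z,t):=z^2-r_i(1+t)z+t.
\]
For $t\neq0,-1$, the equation $Q_i(z,t)=0$ is equivalent to
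\begin{equation}\label{eq:r}
\frac{z+t/z}{1+t}=r_i.
\end{equation}
So, for such $t$, the points $x\in\rho^{-1}(r)$ with $p(x)=t$ are exactly the tuples of roots $x_i\in\{z_i^+(t),z_i^-(t)\}$ whose product is $t$. This leads us to
\[
F(t):=\prod_{s\in\{+,-\}^n}\big(z_1^{s_1}(t)\cdots z_n^{s_n}(t)-t\big).
\]
The product is symmetric in each pair $z_i^+,z_i^-$, and we have $z_i^++z_i^-=r_i(1+t)$ and $z_i^+z_i^-=t$. Therefore $F$ is a polynomial in $t$.

Near a value $t_0$ at which every $Q_i$ has distinct roots, we can label the roots so that they are holomorphic in $t$. The order of vanishing $\ord_{t_0}F$ can then be computed factor by factor.

\subsection{Zero and infinity}

\begin{Proposition}\label{zero}
We have $\ord_0F=2^n-1$ and $\deg F=n2^{n-1}+1$.
\end{Proposition}

\begin{proof}
The roots of $Q_i(z,0)$ are $r_i\ne0$ and $0$. So for $t$ near $0$, the roots of $Q_i$ are $a_i(t)$ and $t/a_i(t)$, where $a_i$ is holomorphic and $a_i(0)=r_i$. Choosing the second root for the indices in $I\subset\{1,\dots,n\}$, and the first root otherwise, gives the factor
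\[
t^{|I|}u_I(t)-t,\qquad\text{where}\quad u_I:=\prod_{i\notin I}a_i\prod_{i\in I}a_i^{-1}.
\]
By (G2), we have $u_I(0)\neq0$ for all $I$, and $u_I(0)\neq1$ when $|I|=1$. Thus this factor has order $\min(|I|,1)$ at $0$. Summing over $I$ gives $2^n-1$.

Next, $Q_i(1/z,1/t)=Q_i(z,t)/(z^2t)$. So for large $|t|$, the roots of $Q_i$ are $1/a_i(1/t)$ and $t\,a_i(1/t)$, and the factors of $F$ are
\[
t^{|I|}u_I(1/t)^{-1}-t.
\]
By the same properties of $u_I(0)$, this is asymptotic to a nonzero multiple of $t^{\max(|I|,1)}$. Hence $\deg F=1+\sum_I|I|=1+n2^{n-1}$.
\end{proof}

\subsection{The root \texorpdfstring{$-1$}{-1}}

\begin{Proposition}\label{minus-one}
We have $\ord_{-1}F=2^{n-1}$.
\end{Proposition}

\begin{proof}
We have $Q_i(z,-1)=z^2-1$. So near $-1$, the factors of $F$ are indexed by $\varepsilon\in\{\pm1\}^n$. They have the form $h(t)=x_1(t)\cdots x_n(t)-t$, where $x_i(t)$ is the holomorphic root of $Q_i$ with $x_i(-1)=\varepsilon_i$. We have $h(-1)=0$ exactly for the $2^{n-1}$ choices with $\varepsilon_1\cdots\varepsilon_n=-1$.

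Differentiating $Q_i(x_i(t),t)=0$ at $t=-1$ gives $2\varepsilon_ix_i'(-1)=\varepsilon_ir_i-1$. Thus each vanishing factor satisfies
\[
h'(-1)=-\sum_{i=1}^n\varepsilon_ix_i'(-1)-1=\frac12\Big(n-2-\sum_{i=1}^n\varepsilon_ir_i\Big),
\]
which is nonzero by (G3).
\end{proof}

\subsection{The other roots}

\begin{Proposition}\label{other}
For $t_0\neq0,-1$, the number of points $x\in\rho^{-1}(r)$ with $p(x)=t_0$ equals $\ord_{t_0}F$.
\end{Proposition}

\begin{proof}
If there is no such point, then no factor of $F$ vanishes at $t_0$. If there is such a point $y$, then the roots of $Q_i(z,t_0)$ are $y_i$ and $t_0/y_i$, and they are distinct by (G1). So the roots are holomorphic near $t_0$, and the factors vanishing at $t_0$ correspond bijectively to the points being counted. It remains to show that each of these factors has a simple zero.

Write such a factor as $h(t)=p(x(t))-t$, where $x(t)$ is a tuple of holomorphic roots, and suppose that $h'(t_0)=0$. Then $p(x(t))=t+O((t-t_0)^2)$. Comparing the definition of $\rho$ with \eqref{eq:r}, we obtain
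\[
\rho(x(t))=r+O((t-t_0)^2).
\]
By (G1), $d\rho$ is invertible at $x(t_0)$, so $x'(t_0)=0$. But then $h'(t_0)=-1$, a contradiction.
\end{proof}

The main theorem now follows by subtraction.

\begin{proof}[Proof of Theorem~\ref{ML}]
By (G1) and Proposition~\ref{other}, $\deg\rho$ is the number of roots of $F$ other than $0$ and $-1$, counted with multiplicity. Propositions~\ref{zero} and~\ref{minus-one} give
\[
\deg\rho=(n2^{n-1}+1)-(2^n-1)-2^{n-1}=(n-3)\cdot2^{n-1}+2.
\]
By Theorem~\ref{reduction}, the ML-degree of $C_n$ is half of this number, namely $(n-3)\cdot2^{n-2}+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMV} C. Am\'endola, R. A. Dinu, M. Micha\l{}ek, M. Vodi\v{c}ka, \emph{On the maximum likelihood degree for Gaussian graphical models}, arXiv:2410.07007.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan, B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

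\bibitem{CHM} A. Conner, K. Han, M. Micha\l{}ek, \emph{Sullivant--Talaska ideal of the cyclic Gaussian graphical model}, arXiv:2308.05561.

\bibitem{DV} R. A. Dinu, M. Vodi\v{c}ka, \emph{Proof of a conjecture of Drton, Sturmfels and Sullivant on the maximum likelihood degree of the Gaussian graphical model of a cycle}, arXiv:2503.02704.

\bibitem{DSS} M. Drton, B. Sturmfels, S. Sullivant, \emph{Lectures on Algebraic Statistics}, Oberwolfach Seminars 39, Birkh\"auser, 2009.

\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HL} C. Huang, A. Li, \emph{The circular Mat\'ern covariance function and its link to Markov random fields on the circle}, arXiv:2201.12856.

\bibitem{LMT} M. Laurent, F. M. Mascarin, S. Telen, \emph{The algebraic boundary of graph elliptopes}, arXiv:2605.02484.

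\bibitem{MW} G. M. Marchetti, N. Wermuth, \emph{Explicit, identical maximum likelihood estimates for some cyclic Gaussian and cyclic Ising models}, Stat 6 (2017), doi:10.1002/sta4.155.

\bibitem{Metya} N. Metya, \emph{Maximum likelihood degrees via one-edge chordal completion}, arXiv:2610.19669.

\bibitem{SU} B. Sturmfels, C. Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638.

\bibitem{Uhler} C. Uhler, \emph{Geometry of maximum likelihood estimation in Gaussian graphical models}, Ann. Statist. 40 (2012), 238--261.

\bibitem{WM} N. Wermuth, G. M. Marchetti, \emph{Generating large Ising models with Markov structure via simple linear relations}, arXiv:1704.01649.

\end{thebibliography}

\end{document}
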